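# Optimal DoF Region for the Asymmetric K-Pair MIMO Two-Way Relay Channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the degrees of freedom (DoF) region of the MIMO two-way relay channel (TWRC) with any number $K$ of user pairs and any number of antennas at each node. The region was known for two pairs. For four or more pairs, even the sum DoF with equal antenna numbers was known only in part. We show that the region is a polytope that can be computed from the antenna numbers by a finite integer recursion. The converse rests on an entropy inequality of Brascamp–Lieb type and allows adaptive encoders. The achievable scheme combines signal alignment with Diophantine approximation, and it works both for almost every constant channel and for time-varying channels. We list the inequalities of the region for three pairs, and give the sum DoF in closed form for every $K$ when all users have $M$ antennas. With $N$ relay antennas, $K\ge4$ and $|N/M-K|\le\sqrt{K^2-4K}$, the sum DoF is $4KMN/(2KM+N)$.

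## I. Introduction

In a two-way relay channel, each user knows its own message. The relay therefore needs to forward only a combination of the two messages of a pair, which is the idea of physical-layer network coding [2]. When several pairs share a multi-antenna relay, these combinations compete for the relay's signal space. Signal alignment [3] places the two signals of a pair in a common subspace. Generalized signal alignment (GSA) [4] asks for this only after the relay has compressed its observation.

Table I collects the known optimal results for the multi-pair channel; see [7] for a survey. Liu, Tao and Yuan [1] found the DoF region for two pairs with arbitrary antenna numbers, and left the region for more pairs as an open problem.

**Table I.** Optimal DoF results for the multi-pair MIMO TWRC.

| Pairs | Antenna setting | Quantity | Configurations | Reference |
|---|---|---|---|---|
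| 2, 3 | Symmetric | DoF per user | All $N/M$ | [5] |
| $K$ | Asymmetric | Sum DoF | Some | [6] |
| $K$ | Symmetric | Sum DoF | $N/M\le 2+2/K$ or $N/M\ge 2K-2$ | [4] |
| 2 | Asymmetric | DoF region | All | [1] |
| $K$ | Asymmetric | DoF region | All | This paper |

We solve this problem for all $K$. The relay must reserve one dimension for each stream of the busier user of each pair. The streams in the opposite direction leave a residual signal, and we determine the least dimension into which the residuals of all pairs can be aligned. The main difficulty is that the network-coded symbols and the residuals pass through the same channel matrices. We overcome it by aligning the residuals using only the joint signal space of each pair. The division of that space between the two users then remains generic, and it keeps the network-coded symbols separable.

Several tools come from earlier work. The subspace configurations we use are the generic subrepresentations of a star quiver, described by Schofield [8]. Our entropy inequality is a version of the regularized Brascamp–Lieb inequality [9], [10] in the entropic form of [11]; its link to quivers is developed in [12]. Monomial precoders come from [13], and their use with integer constellations from [14]–[16]. The relay uses a form of vector perturbation [17].

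The closest work in method is Sun's recent solution of a symmetric finite-field computation problem [18]. It combines monomial alignment with entropy inequalities, and shows that $K$ generic subspaces of equal dimension are either balanced or split into two balanced parts. The same dichotomy underlies our Corollary 2. We include a proof of it but do not claim it as new.

Section II describes the model and Section III states the results. Sections IV and V prove the converse and the achievability. Section VI evaluates the sum DoF, Section VII concludes, and Appendix A treats $K\le3$.

*Notations:* $(x)^+=\max\{x,0\}$. For a vector $(c_1,\dots,c_K)$ and $S\subseteq\{1,\dots,K\}$, we write $c_S=\sum_{k\in S}c_k$. The column space of $\mathbf X$ is $\operatorname{span}\mathbf X$, the $l$th unit vector is $\mathbf e_l$, and $\mathbb Z[\mathrm i]$ is the ring of Gaussian integers.

## II. Channel Model

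There are $2K$ users and one relay, all full duplex. Pair $k$ consists of users $2k-1$ and $2k$, and $\bar i$ denotes the partner of user $i$. User $i$ has $M_i$ antennas and the relay has $N$. The multiple access (MAC) and broadcast (BC) phases are

$$
\mathbf y_r(t)=\sum_{i=1}^{2K}\mathbf H_{i,r}(t)\mathbf x_i(t)+\mathbf n_r(t),\qquad
\mathbf y_i(t)=\mathbf H_{r,i}(t)\mathbf x_r(t)+\mathbf n_i(t). \tag{1}
$$

All noise entries are independent $\mathcal{CN}(0,1)$, and every node has average power at most $P$.

User $i$ sends a uniform message $W_i$ of rate $R_i$ to user $\bar i$, and the messages are independent. The input of a user may depend on its message and on its past outputs. The input of the relay depends on its past outputs. Each user decodes from its outputs and its own message. The DoF region $\mathcal D^*$ is the closure of the set of tuples $d_i=\lim_{P\to\infty}R_i(P)/\log P$ with achievable rates. The optimal sum DoF is $d_\Sigma^*=\max_{\mathcal D^*}\sum_i d_i$.

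For each pair, put

$$
\begin{aligned}
L_k&=M_{2k-1}+M_{2k}, & m_k&=\min\{M_{2k-1},M_{2k}\},\\
a_k&=\max\{d_{2k-1},d_{2k}\}, & b_k&=\min\{d_{2k-1},d_{2k}\}.
\end{aligned}\tag{2}
$$

The channels of pair $k$ form the $N\times L_k$ matrices $\mathbf H_k=[\mathbf H_{2k-1,r}\ \ \mathbf H_{2k,r}]$ and $\mathbf G_k=[\mathbf H_{r,2k-1}^T\ \ \mathbf H_{r,2k}^T]$. Let $\mathbf H=[\mathbf H_1\cdots\mathbf H_K]$ and $\mathbf G=[\mathbf G_1\cdots\mathbf G_K]$. We treat two settings.

- *Constant channel:* $\mathbf H$ and $\mathbf G$ are fixed, and each lies outside a set of Lebesgue measure zero that depends only on the antenna numbers.
- *Time-varying channel:* $(\mathbf H(t),\mathbf G(t))$ is i.i.d. over $t$, and each of the two matrices has a density and a finite second moment.

Reciprocal channels are allowed in both settings. The scheme needs all nodes to know the current channel. The converse holds even if they know all channels in advance.

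## III. Main Results

An *alignment* of $\mathbf H$ is a tuple of subspaces $\mathcal U\subseteq\mathbb C^N$ and $\mathcal W_k\subseteq\mathbb C^{L_k}$ with $\mathbf H_k\mathcal W_k\subseteq\mathcal U$ for all $k$. Its *pattern* is the dimension vector $(u;\mathbf w)=(u;w_1,\dots,w_K)$.

Let $\alpha=(N;L_1,\dots,L_K)$, and let $\mathcal P(\alpha)$ be the set of patterns that occur for every $\mathbf H$. The matrices having a given pattern form a Zariski-closed set, because Grassmannians are projective. Hence, outside a proper algebraic subset, the patterns of $\mathbf H$ are exactly those in $\mathcal P(\alpha)$. We call such matrices *generic*.

The set $\mathcal P(\alpha)$ can be computed with integer arithmetic. Define

$$\langle(u;\mathbf w),(u';\mathbf w')\rangle=uu'+\sum_k w_kw_k'-u'\sum_k w_k .$$

Clearly $\alpha\in\mathcal P(\alpha)$. By Schofield [8, Theorems 3.3 and 5.4], any other integer vector $0\le\beta\le\alpha$ satisfies

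$$
\beta\in\mathcal P(\alpha)\iff\langle\beta',\alpha-\beta\rangle\ge0\quad\text{for all }\beta'\in\mathcal P(\beta). \tag{3}
$$

For $0\le b_k\le L_k$ and $\boldsymbol\theta\in\mathbb R^K$, define

$$
\rho(\mathbf b)=\min\{u:(u;\mathbf b)\in\operatorname{conv}\mathcal P(\alpha)\},\qquad
f(\boldsymbol\theta)=\max_{(u;\mathbf w)\in\mathcal P(\alpha)}(\boldsymbol\theta\cdot\mathbf w-u). \tag{4}
$$

These functions are related by

$$
\rho(\mathbf b)=\max_{\boldsymbol\theta\in[0,1]^K}\big(\boldsymbol\theta\cdot\mathbf b-f(\boldsymbol\theta)\big). \tag{5}
$$

Indeed, linear programming duality gives (5) with $\boldsymbol\theta\in\mathbb R^K$. In computing $f$, we may take $\mathcal W_k=0$ if $\theta_k\le0$, and $\mathcal W_k=\mathbb C^{L_k}$ if $\theta_k\ge1$. So moving $\theta_k$ to the nearest point of $[0,1]$ does not decrease the objective.

***Theorem 1:*** For every $K$ and every antenna configuration, in both channel settings,

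$$
\mathcal D^*=\Big\{\mathbf d\in\mathbb R_+^{2K}:\ a_k\le m_k\ \text{ for all }k,\quad \sum_{k=1}^Ka_k+\rho(\mathbf b)\le N\Big\}. \tag{6}
$$

By (5), the last condition is equivalent to

$$
\sum_{k=1}^K(a_k+\theta_kb_k)\le N+f(\boldsymbol\theta)\qquad\text{for all }\boldsymbol\theta\in[0,1]^K. \tag{7}
$$

The left side of (7) is convex in $\mathbf d$, and $f$ is piecewise linear, so $\mathcal D^*$ is a polytope.

***Corollary 1:*** For $K\le3$, the region is given by $a_k\le m_k$, by

$$
\sum_ka_k+b_S\le\max\{N,L_S\}\qquad\text{for all }S\subseteq\{1,\dots,K\}, \tag{8}
$$

and, when $K=3$, by

$$
\sum_{k=1}^3(2a_k+b_k)\le\max\Big\{\sum_{k=1}^3L_k,\ \ 2N+\sum_{k=1}^3(L_k-N)^+\Big\}. \tag{9}
$$

To state the sum DoF, let $g(x)=K-K/x$. Put $x_0=\infty$ and $x_{n+1}=g(x_n)$, stopping if $0$ is reached. Define

$$
\mathcal S_K=\{x_n:n\ge0\}\cup\{K-x_n:n\ge1\}\cup\{x:x^2-Kx+K\le0\}. \tag{10}
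$$

For example, $\mathcal S_2=\{0,1,2,\infty\}$ and $\mathcal S_3=\{0,1,\frac32,2,3,\infty\}$. For $K\ge4$, the two sequences in (10) converge monotonically to the two roots of $x^2-Kx+K$.

***Corollary 2:*** Suppose that $L_k=L$ and $m_k=m$ for all $k$. Let $s$ be the largest element of $\mathcal S_K$ with $s\le N/L$, and let $s'$ be the smallest with $s'\ge N/L$. Then

$$
d_\Sigma^*=2K\min\Big\{m,\ \frac{N}{K+s},\ \frac{s'L}{K+s'}\Big\}, \tag{11}
$$

where the last term is read as $L$ if $s'=\infty$. In particular, if $M_i=M$ for all $i$, $K\ge4$ and $|N/M-K|\le\sqrt{K^2-4K}$, then

$$
d_\Sigma^*=\frac{4KMN}{2KM+N}. \tag{12}
$$

*Remark 1 (Two pairs):* For $K=2$, the choices $S=\emptyset,\{1\},\{2\}$ in (8), together with $a_k\le m_k$, give the twelve inequalities of [1, Theorem 1]. The choice $S=\{1,2\}$ is redundant.

*Remark 2 (Symmetric exchange):* The region is convex and invariant under swapping $d_i$ with $d_{\bar i}$. Thus $d_i=d_{\bar i}$ is optimal for the sum DoF for every $K$, as [1] showed for $K=2$.

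*Remark 3 (Comparison with GSA):* Let $K=5$, $M_i=M$ and $N=5M$. The upper bound of [4, Theorem 2] is $50M/7$, whereas (12) gives $20M/3$.

GSA without symbol extension cannot reach this value. With $d$ streams per user, its precoders and the null space of its compression matrix form an alignment of pattern $\beta=(N-Kd;d,\dots,d)$. Taking $\beta'=\beta$ in (3) gives $d\le(N+2M)/(2K+1)$, a counting bound of the kind used in [19]. The sum DoF of such a scheme is therefore at most $70M/11<20M/3$.

## IV. DoF-Region Converse

The bounds $a_k\le m_k$ are cut-set bounds. We prove (7) from the BC phase alone. Fix $\boldsymbol\theta\in[0,1]^K$ and put

$$\kappa=N-\sum_k\theta_kL_k+f(\boldsymbol\theta).$$

Since $\alpha\in\mathcal P(\alpha)$, we have $\kappa\ge0$. In the following lemma, $\mathbf n$ denotes standard Gaussian noise of the appropriate size, independent of $\mathbf x$.

***Lemma 1:*** Let $\mathbf G$ be generic and let $\epsilon>0$. There is a constant $C$ such that every random vector $\mathbf x\in\mathbb C^N$ with finite second moment satisfies

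$$
I(\mathbf x;\mathbf G^T\mathbf x+\mathbf n)\le\sum_k\theta_kI(\mathbf x;\mathbf G_k^T\mathbf x+\mathbf n)+(\kappa+\epsilon)\log(2+\mathbb E\|\mathbf x\|^2)+C. \tag{13}
$$

*Proof:* Suppose that $\mathbf x_\ell$ violates (13) with $C=\ell$, for $\ell=1,2,\dots$. Then $P_\ell=2+\mathbb E\|\mathbf x_\ell\|^2\to\infty$.

*Step 1 (A function on subspaces).* The quantity $I(\mathbf x_\ell;\mathbf B^T\mathbf x_\ell+\mathbf n)$ is monotone and submodular in the collection of columns of $\mathbf B$, since the outputs are independent given $\mathbf x_\ell$. Appending a fixed column increases it by at most $\log P_\ell+O(1)$. Appending a column of the form $\mathbf B\mathbf c$ increases it by at most $\log(1+\|\mathbf c\|^2)$. Taking limits along a fixed nonprincipal ultrafilter, we obtain a well-defined function

$$\eta(\operatorname{span}\mathbf B)=\lim_\ell\frac{I(\mathbf x_\ell;\mathbf B^T\mathbf x_\ell+\mathbf n)}{\log P_\ell}$$

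on the subspaces of $\mathbb C^N$. It satisfies $\eta(0)=0$ and

$$
\begin{gathered}
0\le\eta(\mathcal F')-\eta(\mathcal F)\le\dim\mathcal F'-\dim\mathcal F\quad\text{if }\mathcal F\subseteq\mathcal F',\\
\eta(\mathcal F+\mathcal F')+\eta(\mathcal F\cap\mathcal F')\le\eta(\mathcal F)+\eta(\mathcal F').
\end{gathered}
$$

With $\mathcal E_k=\operatorname{span}\mathbf G_k$, our assumption gives

$$
\eta(\mathbb C^N)\ge\sum_k\theta_k\eta(\mathcal E_k)+\kappa+\epsilon. \tag{14}
$$

*Step 2 (A chain of subspaces).* Start with $\mathcal U_0=0$. Given $\mathcal U_{j-1}\ne\mathbb C^N$, let

$$s_j=\inf_{\mathcal F\supsetneq\mathcal U_{j-1}}\frac{\eta(\mathcal F)-\eta(\mathcal U_{j-1})}{\dim(\mathcal F/\mathcal U_{j-1})}\in[0,1].$$

This infimum is attained. To see this, note that $\delta(\mathcal F)=\eta(\mathcal F)-\eta(\mathcal U_{j-1})-s_j\dim(\mathcal F/\mathcal U_{j-1})$ is nonnegative and submodular on the subspaces containing $\mathcal U_{j-1}$. Consider the largest dimension in which $\inf\delta=0$. Since $\delta(\mathcal F+\mathcal F')\le\delta(\mathcal F)+\delta(\mathcal F')$, at most one subspace of that dimension has sufficiently small $\delta$. This subspace must have $\delta=0$, and we call it $\mathcal U_j$.

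The chain ends at some $\mathcal U_J=\mathbb C^N$. Minimality gives $s_1\le\dots\le s_J$. For any subspace $\mathcal E$, submodularity and the definition of $s_j$ give

$$
\begin{aligned}
\eta(\mathcal E\cap\mathcal U_j)-\eta(\mathcal E\cap\mathcal U_{j-1})
&\ge\eta\big((\mathcal E\cap\mathcal U_j)+\mathcal U_{j-1}\big)-\eta(\mathcal U_{j-1})\\
&\ge s_j\big[\dim(\mathcal E\cap\mathcal U_j)-\dim(\mathcal E\cap\mathcal U_{j-1})\big].
\end{aligned}
$$

Put $s_0=0$, $s_{J+1}=1$ and $\lambda_j=s_{j+1}-s_j$. The $\lambda_j$ are nonnegative and sum to one. Summation by parts yields

$$
\eta(\mathcal E)\ge\sum_{j=0}^J\lambda_j\big[\dim\mathcal E-\dim(\mathcal E\cap\mathcal U_j)\big], \tag{15}
$$

with equality for $\mathcal E=\mathbb C^N$.

*Step 3 (Comparison with the patterns).* The subspace $\mathcal U_j$ and its preimages under the $\mathbf G_k$ form an alignment. Its pattern $(u^j;\mathbf w^j)$ belongs to $\mathcal P(\alpha)$, and $L_k-w_k^j=\dim\mathcal E_k-\dim(\mathcal E_k\cap\mathcal U_j)$. By (15),

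$$\eta(\mathbb C^N)-\sum_k\theta_k\eta(\mathcal E_k)\le\sum_j\lambda_j\Big[N-u^j-\sum_k\theta_k(L_k-w_k^j)\Big]\le\kappa.$$

This contradicts (14). ∎

Now consider a sequence of reliable codes of length $n$. We condition throughout on all channel matrices, and omit the $o(n)$ terms from Fano's inequality. Let $\mathbf z_k$ collect the outputs of pair $k$, and let $\mathbf z$ collect the outputs of all users. Write $\tilde h$ for the differential entropy of some outputs minus that of the noise in them.

The noise at time $t$ is independent of $(\mathbf x_r(t),\mathbf z^{t-1})$. Hence

$$\tilde h(\mathbf z^n)=\sum_tI(\mathbf x_r(t);\mathbf z(t)\mid\mathbf z^{t-1}),\qquad
\tilde h(\mathbf z_k^n)\ge\sum_tI(\mathbf x_r(t);\mathbf z_k(t)\mid\mathbf z^{t-1}).$$

Apply Lemma 1 to the conditional law of $\mathbf x_r(t)$, and use Jensen's inequality and the power constraint. Since $\epsilon$ is arbitrary,

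$$
\tilde h(\mathbf z^n)\le\sum_k\theta_k\tilde h(\mathbf z_k^n)+n\kappa\log P+n\,o(\log P). \tag{16}
$$

For time-varying channels, the constant $C$ depends on $\mathbf G(t)$, and (16) is justified as follows. For a fixed law of $\mathbf x$, each mutual information in (13) is continuous in $\mathbf G$. The best constant $C(\mathbf G)$ is thus a supremum of continuous functions, so it is measurable. Choose $C_0$ with $\Pr(C(\mathbf G)>C_0)\le\epsilon$. In the slots where $C(\mathbf G(t))>C_0$, bound the left side of (13) by $N\log(1+\|\mathbf G\|^2)+N\log(2+\mathbb E\|\mathbf x\|^2)$. By Jensen's inequality, these slots contribute at most $n[N\epsilon\log(2+P/\epsilon)+O(1)]$, and (16) follows again.

Let $I_k=I(W_{2k-1},W_{2k};\mathbf z_k^n)$. Independence of the messages and Fano's inequality give

$$
\sum_kI_k\le I(W_1,\dots,W_{2K};\mathbf z^n)\le\tilde h(\mathbf z^n),\qquad I_k\ge n\max\{R_{2k-1},R_{2k}\}. \tag{17}
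$$

Each user $i$ decodes $W_{\bar i}$ from $(\mathbf y_i^n,W_i)$, so

$$\tilde h(\mathbf y_i^n\mid W_i,W_{\bar i})=\tilde h(\mathbf y_i^n\mid W_i)-I(W_{\bar i};\mathbf y_i^n\mid W_i)\le n\big(M_i\log P-R_{\bar i}+O(1)\big).$$

Adding these bounds for the two users of pair $k$ gives

$$
\tilde h(\mathbf z_k^n)\le I_k+n\big(L_k\log P-R_{2k-1}-R_{2k}+O(1)\big). \tag{18}
$$

Substituting (18) and the first part of (17) into (16), we get

$$\sum_k\big[(1-\theta_k)I_k+n\theta_k(R_{2k-1}+R_{2k})\big]\le n\big(N+f(\boldsymbol\theta)\big)\log P+n\,o(\log P).$$

Since $\theta_k\le1$, we may apply the second part of (17). Dividing by $n\log P$ and passing to the limit proves (7).

## V. DoF-Region Achievability

Each user sends many integer streams, each carrying about $1/T$ DoF for a large integer $T$. We first describe the scheme informally in an example, and then give the general construction and its proof.

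### A. An example with $K=5$, $M_i=1$ and $N=5$

The target is $d_i=2/3$. Write the $5\times2$ channel of pair $k$ as $\mathbf H_k=\mathbf E_k\boldsymbol\Gamma_k^{-1}$, with $\boldsymbol\Gamma_k$ a generic $2\times2$ matrix. Take about $T/3$ numbers that form a set nearly closed under multiplication by the entries of all the $\mathbf E_k$. Each user multiplies these numbers by the two entries of its row of $\boldsymbol\Gamma_k$, which gives $2T/3$ precoding coefficients.

The relay then sees $10T/3$ network-coded symbols and a residual. The residual involves the $\mathbf E_k$ but not the $\boldsymbol\Gamma_k$, so it collapses to about $T/3$ integers per antenna. In total there are $5T$ integers, which is the number that five antennas can resolve.

### B. Precoder design

Fix $\mathbf d$ in the right side of (6), and write

$$(\rho(\mathbf b);\mathbf b)=\sum_j\lambda_j(u^j;\mathbf w^j)$$

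as a convex combination of patterns in $\mathcal P(\alpha)$. In each pair, designate either user as *major* and the other as *minor*. We first construct the precoders symbolically.

For each $j$, take matrices of independent indeterminates $\mathbf U^j$, $\boldsymbol\Xi_k^j$, $\mathbf C_k^j$ and $\mathbf B_k^j$. Their sizes are $N\times u^j$, $u^j\times w_k^j$, $N\times(L_k-w_k^j)$ and $L_k\times L_k$, respectively. Define $\mathbf E=[\mathbf E_1\cdots\mathbf E_K]$ by

$$
\mathbf E_k\mathbf B_k^j=[\,\mathbf U^j\boldsymbol\Xi_k^j\ \ \ \mathbf C_k^j\,]. \tag{19}
$$

Every complex matrix $\mathbf E$ has a representation (19), because it has an alignment of pattern $(u^j;\mathbf w^j)$. So the entries of $\mathbf E$ are algebraically independent, and each $j$ gives a field extension of $\mathbb C(\mathbf E)$. Let $\mathbb F_0$ be a compositum of these extensions over $\mathbb C(\mathbf E)$. In $\mathbb F_0$, (19) holds for all $j$ with the same $\mathbf E$. The parameters belonging to any one $j$ remain algebraically independent. We need no independence between different $j$.

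Let $\boldsymbol\Xi^j$ denote the $\nu_j=u^j\sum_kw_k^j$ entries of $\boldsymbol\Xi_1^j,\dots,\boldsymbol\Xi_K^j$. Let $\mathcal M_j(q)$ be the set of monomials in these entries with every exponent less than $q$. Fix positive integers $q$ and $T$, and put

$$
n_j=\Big\lfloor\frac{\lambda_jT}{(q+1)^{\nu_j}}\Big\rfloor,\qquad D_k=\lfloor Ta_k\rfloor,\qquad D_k'=\sum_jn_jq^{\nu_j}w_k^j. \tag{20}
$$

Then $D_k'\le Tb_k$, and hence $D_k'\le D_k$. Introduce new indeterminates $\zeta_{j,c}$ for $1\le c\le n_j$, and define three kinds of matrices.

- $\mathbf F_k'$ has the $D_k'$ columns $\zeta_{j,c}\,\mu\,\mathbf B_k^j\mathbf e_l$, where $\mu\in\mathcal M_j(q)$ and $l\le w_k^j$.
- $\mathbf F_k$ consists of $\mathbf F_k'$ followed by $D_k-D_k'$ *free* columns, whose entries are new indeterminates.
- $\mathbf A_0$ has the columns $\zeta_{j,c}\,\mu\,\mathbf U^j\mathbf e_l$, where $\mu\in\mathcal M_j(q+1)$ and $l\le u^j$. Their number is $D_0\le T\rho(\mathbf b)$.

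By (19), $\mathbf E_k\mathbf F_k'=\mathbf A_0\mathbf J_k$ for a matrix $\mathbf J_k$ of zeros and ones.

Let $\mathbb F_1$ be the field generated so far. Adjoin $L_k\times L_k$ matrices $\boldsymbol\Gamma_k$ of new indeterminates to obtain a field $\mathbb F$. Let $\boldsymbol\Pi_k$ be the coordinate projection onto the antennas of the major user, and put

$$\mathbf H_k=\mathbf E_k\boldsymbol\Gamma_k^{-1},\qquad\boldsymbol\Phi_k=\boldsymbol\Gamma_k^{-1}\boldsymbol\Pi_k\boldsymbol\Gamma_k,\qquad\mathbf A_k=\mathbf E_k\boldsymbol\Phi_k\mathbf F_k.$$

The precoder $\mathbf V_i$ of the major user $i$ consists of its rows of $\boldsymbol\Gamma_k\mathbf F_k$. The precoder $\mathbf V_{\bar i}$ of the minor user consists of its rows of $-\boldsymbol\Gamma_k\mathbf F_k'$. If $\mathbf A_k'$ denotes the first $D_k'$ columns of $\mathbf A_k$, then

$$
\mathbf H_{i,r}\mathbf V_i=\mathbf A_k,\qquad\mathbf H_{\bar i,r}\mathbf V_{\bar i}=\mathbf A_k'-\mathbf A_0\mathbf J_k. \tag{21}
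$$

Thus the two users are aligned up to integer combinations of the columns of $\mathbf A_0$. Put $\mathbf A=[\mathbf A_0\ \mathbf A_1\cdots\mathbf A_K]$ and $D=D_0+\sum_kD_k$.

### C. Separability of the streams

***Lemma 2:*** For every subspace $\mathcal Z\subseteq\mathbb C^D$,

$$\dim_{\mathbb C}\mathcal Z\le T\dim_{\mathbb F}\mathbf A\mathcal Z,$$

where $\mathbf A\mathcal Z$ denotes the span of the image over $\mathbb F$.

*Proof:* We use two facts repeatedly. First, substituting for indeterminates cannot increase a rank. The second is a counting bound.

> $(*)$ Consider a complex space of vectors whose entries are linear combinations of the monomials in a set $\mathcal M$. If its span over the field of rational functions has dimension $e$, then its complex dimension is at most $e|\mathcal M|$.

Indeed, the projection onto some $e$ coordinates is injective on that span.

*Step 1 (Separating groups of columns).* Within each block $\mathbf A_0,\dots,\mathbf A_K$, group together the columns that contain the same $\zeta_{j,c}$. Each free column forms its own group.

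Choose a constant matrix $\boldsymbol\Sigma_k$ of rank $m_k$ with $\boldsymbol\Sigma_k=\boldsymbol\Pi_k\boldsymbol\Sigma_k(\mathbf I-\boldsymbol\Pi_k)$. Then $\boldsymbol\Sigma_k^2=0$. Put $\boldsymbol\Psi_k=\boldsymbol\Gamma_k^{-1}\boldsymbol\Sigma_k\boldsymbol\Gamma_k$. Replacing $\boldsymbol\Gamma_k$ by $(\mathbf I+\sigma\boldsymbol\Sigma_k)\boldsymbol\Gamma_k$ changes $\boldsymbol\Phi_k$ into $\boldsymbol\Phi_k+\sigma\boldsymbol\Psi_k$. Let $\mathbf A^*$ be the matrix $\mathbf A$ with every $\boldsymbol\Phi_k$ replaced by $\boldsymbol\Psi_k$.

Let $\tau$ be a new variable. Multiply the $\zeta_{j,c}$ and the free columns by distinct powers $\tau,\tau^2,\dots,\tau^p$, and make the above replacement with $\sigma=\tau^{kp}$ for pair $k$. The groups now have distinct degrees in $\tau$, and their leading coefficients are the corresponding columns of $\mathbf A^*$.

Choose a basis of $\mathcal Z$ in echelon form with respect to these degrees. Keep only the highest nonzero group of coordinates of each basis vector. The resulting vectors span a space $\mathcal Z^*$ that is a direct sum of subspaces, one in each group. Taking leading coefficients of minors shows that

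$$
\dim\mathcal Z^*=\dim\mathcal Z,\qquad\dim\mathbf A\mathcal Z\ge\dim\mathbf A^*\mathcal Z^*. \tag{22}
$$

Write $\mathcal Z^*=\mathcal Z_0\oplus\dots\oplus\mathcal Z_K$ according to the blocks of $\mathbf A$.

*Step 2 (A lower bound on the rank).* Let $\mathcal Y_0=\mathbf A_0\mathcal Z_0$ and $\mathcal I_k=\mathbf F_k\mathcal Z_k$, with spans taken over $\mathbb F_1$. Put $r_k=\min\{m_k,\dim\mathcal I_k\}$.

We apply the defect form of Rado's theorem [20]. It states that the largest dimension spanned by $\mathcal Y_0$ together with $r_k$ vectors from each $\operatorname{span}\mathbf E_k$ is

$$\min_S\Big[\dim\Big(\mathcal Y_0+\sum_{k\in S}\operatorname{span}\mathbf E_k\Big)+\sum_{k\notin S}r_k\Big].$$

Fix a minimizing set $S$, and put $\mathcal Y=\mathcal Y_0+\sum_{k\in S}\operatorname{span}\mathbf E_k$.

The largest dimension is attained by the images under $\mathbf E_k$ of any generic $r_k$ vectors in $\mathbb F_1^{L_k}$. Since $2r_k\le L_k$, we may take these vectors linearly independent modulo a fixed $r_k$-dimensional subspace $\mathcal I_k'\subseteq\mathcal I_k$. Since $2m_k\le L_k$, some square-zero matrix of rank $m_k$ then maps $\mathcal I_k'$ onto their span. This matrix is conjugate to $\boldsymbol\Sigma_k$ over $\mathbb F_1$, so it is a specialization of $\boldsymbol\Psi_k$. Therefore

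$$
\dim\mathbf A^*\mathcal Z^*\ge\dim\mathcal Y+\sum_{k\notin S}r_k. \tag{23}
$$

*Step 3 (The network-coded streams).* We claim that

$$
\dim\mathcal Z_k\le Tr_k\qquad(1\le k\le K). \tag{24}
$$

If $r_k=m_k$, this follows from $D_k\le Ta_k\le Tm_k$.

Otherwise, $\dim\mathcal I_k=r_k<L_k$. Let $e$ be the dimension of the part of $\mathcal I_k$ spanned by the groups in $\mathbf F_k'$. Each free column present in $\mathcal Z_k$ adds one dimension, so exactly $r_k-e$ free columns are present. By $(*)$ and the invertibility of $\mathbf B_k^j$, the group $(j,c)$ contributes at most $eq^{\nu_j}$ to $\dim\mathcal Z_k$. Since $\sum_jn_jq^{\nu_j}\le T$, we obtain $\dim\mathcal Z_k\le Te+r_k-e\le Tr_k$.

*Step 4 (The residual streams).* We claim that

$$
\dim\mathcal Z_0+Ta_S\le T\dim\mathcal Y. \tag{25}
$$

If $\dim\mathcal Y=N$, this follows from $D_0\le T\rho(\mathbf b)$ and (6).

Suppose that $\dim\mathcal Y<N$. Regard the part of $\mathcal Z_0$ in group $(j,c)$ as a space of polynomial vectors in $\boldsymbol\Xi^j$, of length $u^j$. Let $\mathcal I$ be its span over $\mathbb C(\boldsymbol\Xi^j)$. By (19), $\mathcal Y$ contains $\mathbf U^j\mathcal I$ and the columns of $\mathbf C_k^j$ for all $k\in S$. The entries of $\mathbf U^j$ and of the $\mathbf C_k^j$ are algebraically independent over $\mathbb C(\boldsymbol\Xi^j)$. These vectors therefore span a space of dimension $\min\{N,\dim\mathcal I+L_S-w_S^j\}$. It follows that

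$$\dim\mathcal I\le\dim\mathcal Y-L_S+w_S^j.$$

The same argument with $\mathcal I=0$ shows that the right side is nonnegative for every $j$. By $(*)$ and (20),

$$\dim\mathcal Z_0\le T\sum_j\lambda_j\big(\dim\mathcal Y-L_S+w_S^j\big)=T\big(\dim\mathcal Y-L_S+b_S\big).$$

Since $a_k+b_k\le2m_k\le L_k$, this proves (25).

Finally, use $\dim\mathcal Z_k\le Ta_k$ for $k\in S$ and (24) for $k\notin S$. Together with (25), these give $\dim\mathcal Z^*\le T(\dim\mathcal Y+\sum_{k\notin S}r_k)$. The lemma follows from (22) and (23). ∎

To pass from ranks to distances, we use a theorem of Aka, Breuillard, Rosenzweig and de Saxcé [21, Theorems 1.5 and 1.10 of the arXiv version], in the following form.

> Let $\xi\mapsto\mathbf A(\xi)$ be a real-analytic family of real matrices on a connected open subset of a Euclidean space. Suppose that $\dim\mathcal W\le T\max_\xi\dim\mathbf A(\xi)\mathcal W$ for every real subspace $\mathcal W$. Then, for almost every $\xi$ and every $\epsilon>0$, there is $c>0$ such that $\|\mathbf A(\xi)\mathbf p\|\ge c\|\mathbf p\|^{-(T-1)-\epsilon}$ for all nonzero integer vectors $\mathbf p$.

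***Lemma 3:*** For almost every $\mathbf H$, there are complex matrices $\mathbf V_i$ and $\mathbf A$, depending measurably on $\mathbf H$, that satisfy (21) and

$$
\|\mathbf A\mathbf p\|\ge c\,\|\mathbf p\|^{-T}\qquad\text{for all }\mathbf p\in\mathbb Z[\mathrm i]^D\setminus\{0\}, \tag{26}
$$

for some $c=c(\mathbf H)>0$.

*Proof:* The field $\mathbb F$ is the function field of an irreducible complex variety $X$. After removing a proper subvariety, we may assume that $X$ is smooth and that all our matrices are regular on it. The entries of $\mathbf H$ are algebraically independent. So we may also assume that $\xi\mapsto\mathbf H(\xi)$ is a submersion from $X$ onto a nonempty Zariski-open set. Ranks over $\mathbb F$ equal ranks at generic points of any chart of $X$.

Let $\mathcal W$ be a real subspace of $\mathbb C^D$. Apply Lemma 2 to the complex subspaces $\mathcal W+\mathrm i\mathcal W$ and $\mathcal W\cap\mathrm i\mathcal W$. At a generic point $\xi$, with all dimensions taken over $\mathbb R$,

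$$2\dim\mathcal W\le T\big[\dim\mathbf A(\xi)(\mathcal W+\mathrm i\mathcal W)+\dim\mathbf A(\xi)(\mathcal W\cap\mathrm i\mathcal W)\big]\le2T\dim\mathbf A(\xi)\mathcal W.$$

The quoted theorem, with $\epsilon=1$, now gives (26) for almost every $\xi\in X$.

In suitable charts, the submersion is a coordinate projection. By Fubini's theorem, it has local sections along which (26) holds for almost every $\mathbf H$. Countably many such sections give the required measurable choice. ∎

### D. MAC phase

Designate the user with the larger DoF in each pair as major, and apply Lemma 3 to $\mathbf H$. Let $Q=\lfloor P^{1/(2T+6)}\rfloor$.

The major user of pair $k$ chooses a vector $\mathbf s_i$ of $D_k$ Gaussian integers, and the minor user chooses $D_k'$ of them. All real and imaginary parts lie in $\{0,\dots,Q-1\}$. User $i$ transmits $Q^{T+1}\mathbf V_i\mathbf s_i$, whose power is at most $P$ for large $Q$.

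Let $\mathbf t_k$ be the sum of the two vectors of pair $k$, with the shorter one padded by zeros. By (21),

$$\mathbf y_r=Q^{T+1}\Big(\mathbf A_0\mathbf t_0+\sum_{k=1}^K\mathbf A_k\mathbf t_k\Big)+\mathbf n_r,\qquad
\mathbf t_0=-\sum_k\mathbf J_k\mathbf s_{\text{minor user of }k}.$$

All entries of $\mathbf t_0,\dots,\mathbf t_K$ are Gaussian integers of size $O(Q)$. By (26), distinct values of $(\mathbf t_0,\dots,\mathbf t_K)$ give received points at distance at least $c'Q$, where $c'>0$ does not depend on $Q$. The relay therefore recovers every $\mathbf t_k$ with probability tending to one.

### E. BC phase

Apply Lemma 3 to $\mathbf G$, with the major and minor users interchanged. In this subsection, $\mathbf A$ and $\mathbf V_i$ denote the resulting matrices.

Put $\delta=1/(Q\log Q)$ and $\gamma=Q^{T+1}$. Give $\mathbb C^D$ the Euclidean norm

$$\|\mathbf v\|_\circ^2=\min\big\{\gamma^{-2}\|\mathbf x\|^2+\delta^{-2}\|\mathbf e\|^2:\ \mathbf v=\mathbf A^T\mathbf x+\mathbf e\big\}.$$

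Under the pairing $\operatorname{Re}(\mathbf v^T\mathbf p)$, the lattice $\mathbb Z[\mathrm i]^D$ is self-dual, and the dual norm is $(\gamma^2\|\mathbf A\mathbf p\|^2+\delta^2\|\mathbf p\|^2)^{1/2}$.

For large $Q$, every nonzero lattice vector has dual norm at least $D$. This is clear if $\|\mathbf p\|\ge D/\delta$. Otherwise, (26) gives

$$\gamma\|\mathbf A\mathbf p\|\ge cQ^{T+1}(DQ\log Q)^{-T}\to\infty.$$

By Banaszczyk's transference theorem [22], the covering radius of a lattice times the length of a shortest nonzero dual vector is at most half the real dimension. So the covering radius for $\|\cdot\|_\circ$ is at most one. The relay can therefore find $\mathbf x$ with $\|\mathbf x\|\le\gamma$ such that

$$\mathbf A_0^T\mathbf x\equiv\mathbf 0,\qquad\mathbf A_k^T\mathbf x\equiv\mathbf t_k/Q\quad(1\le k\le K)$$

modulo Gaussian integers, up to errors of norm at most $\delta$. In the next slot it transmits $Q^2\mathbf x$, whose power is at most $Q^{2T+6}\le P$.

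User $i$ computes $Q^{-2}\mathbf V_i^T\mathbf y_i$. By (21), the major user obtains $\mathbf A_k^T\mathbf x$ and the minor user obtains $(\mathbf A_k')^T\mathbf x-\mathbf J_k^T\mathbf A_0^T\mathbf x$. The noise in both has standard deviation $O(Q^{-2})$.

The matrix $\mathbf J_k$ is a fixed integer matrix and $\delta=o(1/Q)$. Rounding therefore recovers, modulo $Q$, all of $\mathbf t_k$ at the major user and its first $D_k'$ entries at the minor user, with probability tending to one. Each user subtracts its own symbols and obtains those of its partner.

### F. Achieved DoF

Call a slot *bad* if its channel and noise cause an error or a power violation for some choice of symbols. A node that would violate the power limit stays silent. We have shown that, for almost every channel realization, the probability of a bad slot tends to zero as $P\to\infty$. By dominated convergence, the same holds on average in the time-varying setting.

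Bad slots occur independently, and each spoils at most two rounds of symbols. An outer code meeting the Gilbert–Varshamov bound corrects these errors at a rate loss of $o(\log P)$.

Each stream carries $2\log Q$ bits, which is $1/(T+3)$ DoF. Pair $k$ thus achieves $D_k/(T+3)$ and $D_k'/(T+3)$ in its two directions. Letting first $T\to\infty$ and then $q\to\infty$ in (20), these values tend to $a_k$ and $b_k$.

It suffices to treat a countable dense set of tuples $\mathbf d$. Only countably many designs are then used, so their exceptional channel sets have a null union. This completes the proof of Theorem 1. ∎

## VI. Sum DoF (Proof of Corollary 2)

The region is convex and invariant under permuting the pairs and swapping partners. Hence

$$
d_\Sigma^*=2K\max\{b:\ b\le m,\ \ Kb+\rho(b,\dots,b)\le N\}. \tag{27}
$$

It remains to compute $\rho(b,\dots,b)$.

The *slope* of a tuple of $K$ matrices of size $N\times L$ is $N/L\in[0,\infty]$. The tuple is *balanced* if all its alignments satisfy $KLu\ge N\sum_kw_k$.

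The *gaps* of $\mathcal S_K$ are the components of $[0,\infty]\setminus\mathcal S_K$. They are the intervals $(x_{n+1},x_n)$ for $n\ge0$ and $(K-x_n,K-x_{n+1})$ for $n\ge1$. Each gap has the form $(g(y),y)$. Every positive $y\in\mathcal S_K$ with $g(y)<y$ is the right endpoint of a gap.

***Lemma 4:*** The slope of a balanced tuple belongs to $\mathcal S_K$.

*Proof:* Let the slope $x$ be positive and finite. Balance implies that every $\mathbf H_k$ is injective and that $\mathbf H$ is surjective. Hence $1\le x\le K$. We use two standard reflections, with annihilators taken for the standard bilinear form.

(a) Let the rows of $\mathbf H'$ form a basis of the null space of $\mathbf H$, and partition its columns like those of $\mathbf H$. For $\mathcal W=\bigoplus_k\mathcal W_k$,

$$\dim\mathbf H'\mathcal W=\dim\mathcal W-N+\dim\mathbf H\mathcal W^\perp\ge\Big(1-\frac N{KL}\Big)\dim\mathcal W.$$

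So $\mathbf H'$ is balanced, with slope $K-x$.

(b) Suppose that $x>1$, and let $\mathcal E_k=\operatorname{span}\mathbf H_k$. For a subspace $\mathcal U$ of dimension $u$,

$$\sum_k\dim(\mathcal U^\perp\cap\mathcal E_k^\perp)=K(N-u-L)+\sum_k\dim(\mathcal U\cap\mathcal E_k)\le\frac{K(N-L)}N(N-u).$$

So bases of the $\mathcal E_k^\perp$ form a balanced tuple, with slope $x/(x-1)$.

No balanced slope lies in $(x_1,x_0)=(K,\infty)$. None lies in $(x_2,x_1)=(K-1,K)$, because (a) would move it into $(0,1)$. For $n\ge2$, applying (a) and then (b) sends $x\in(x_{n+1},x_n)$ to

$$\frac{K-x}{K-x-1}=g^{-1}(g^{-1}(x))\in(x_{n-1},x_{n-2}).$$

Induction excludes all these gaps, and (a) excludes the remaining ones. ∎

Map each pattern in $\mathcal P(\alpha)$ to the point $(\frac1K\sum_kw_k,\ u)$. By symmetry, the graph of $b\mapsto\rho(b,\dots,b)$ is the lower boundary of the convex hull of these points. Complete it, if necessary, by a vertical edge ending at $(L,N)$. This gives a convex polygonal line from $(0,0)$ to $(L,N)$, with slopes $s_1<\dots<s_J\le\infty$.

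Fix a generic $\mathbf H$. For any two alignments, the patterns of their sum and their intersection add up to the sum of their two patterns. Hence the alignments on a supporting line are closed under sums and intersections. It follows that each vertex is attained by exactly one alignment, and that these alignments are nested. They form the Harder–Narasimhan filtration of $\mathbf H$.

Since $\mathcal P(\alpha)$ is invariant under permutations of the pairs, uniqueness forces $w_1=\dots=w_K$ at each vertex. The quotient of two consecutive alignments is balanced, because its alignments lift to alignments of $\mathbf H$, which lie on or above the corresponding edge. By Lemma 4, every $s_j$ belongs to $\mathcal S_K$.

If $J=1$, then $N/L=s=s'$ and $\rho(b,\dots,b)=sb$.

If $J\ge2$, let $\beta=(u;w,\dots,w)$ be the pattern at the end of the first edge. Then $w>0$ and $u<N$. Taking $\beta'=\beta$ in (3) gives

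$$u(N-u)+Kw(L-w)-Kw(N-u)\ge0.$$

Dividing by $w(N-u)$ yields $s_1\ge g(s'')$, where $s''=(N-u)/(L-w)\ge s_2$. Therefore

$$g(s_2)\le g(s'')\le s_1<s_2.$$

The interval $(g(s_2),s_2)$ is thus a gap. Since $s_1\in\mathcal S_K$, we must have $s_1=g(s_2)$ and $s''=s_2$, so $J=2$. The ratio $N/L$ lies strictly between $s_1$ and $s_2$, and hence $(s_1,s_2)=(s,s')$.

In both cases, for $b<L$,

$$\rho(b,\dots,b)=\max\{sb,\ N-s'(L-b)\}.$$

Substitution into (27) proves (11). Formula (12) is the case $L=2M$, $m=M$ and $s=s'=N/L$. ∎

## VII. Conclusion

We have determined the DoF region of the $K$-pair MIMO TWRC for all $K$ and all antenna numbers, which answers the question left open in [1]. The region is the same for constant and time-varying channels, and adaptive encoding does not enlarge it. For $K\ge4$ and unequal antenna numbers, its inequalities are produced by the recursion (3), and we do not have a closed list of them.

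The scheme uses the fact that each user has exactly one partner. It does not settle the $K$-user MIMO Y channel, in which every user exchanges messages with all the others.

## Appendix A: Proof of Corollary 1

Let $K=3$. For smaller $K$, omit the missing pairs in what follows.

For any $\mathbf H$, define $f_{\mathbf H}$ as in (4), using the patterns of $\mathbf H$. This function is additive under direct sums: intersect an alignment with one summand and project it onto the other.

By the classification of three subspaces [23], $\mathbf H$ is, up to changes of bases, a direct sum of the pieces below. The last column gives the contribution to $f_{\mathbf H}$ for $\boldsymbol\theta\in[0,1]^3$.

| Piece | Contribution |
|---|---|
| A null vector of $\mathbf H_k$ | $\theta_k$ |
| A relay dimension shared by exactly the pairs in $S$ | $(\theta_S-1)^+$ |
| Three distinct lines in a plane | $(\theta_1+\theta_2+\theta_3-2)^+$ |

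So $f$ is affine on each cell into which the cube is cut by the planes $\theta_k+\theta_l=1$ and $\theta_1+\theta_2+\theta_3\in\{1,2\}$. It suffices to impose (7) at the vertices of these cells.

Any three independent normals of these planes and of the faces of the cube have determinant $\pm1$, except for the three normals $\mathbf e_k+\mathbf e_l$. The vertices are therefore the corners of the cube and the point $(\frac12,\frac12,\frac12)$.

At the corner that indicates the set $S$, the value of $f$ is the nullity of $[\mathbf H_k]_{k\in S}$. For generic $\mathbf H$ this is $(L_S-N)^+$, which gives (8).

At the center, only the null vectors and the relay dimensions shared by all three pairs contribute, each by $\frac12$. Hence

$$2f\big(\tfrac12,\tfrac12,\tfrac12\big)=\sum_k(L_k-N)^++\Big(\sum_k\min\{L_k,N\}-2N\Big)^+.$$

Substituting this into (7) gives (9). ∎

## References

[1] K. Liu, M. Tao, and X. Yuan, "Optimal DoF region for the asymmetric two-pair MIMO two-way relay channel," arXiv:1605.01184, 2016.

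[2] S. Zhang, S. C. Liew, and P. P. Lam, "Hot topic: Physical-layer network coding," in *Proc. ACM MobiCom*, 2006.

[3] N. Lee, J.-B. Lim, and J. Chun, "Degrees of freedom of the MIMO Y channel: Signal space alignment for network coding," *IEEE Trans. Inf. Theory*, vol. 56, 2010.

[4] K. Liu and M. Tao, "Generalized signal alignment: On the achievable DoF for multi-user MIMO two-way relay channels," *IEEE Trans. Inf. Theory*, vol. 61, 2015; arXiv:1405.0718.

[5] C. Wang and S. A. Jafar, "Degrees of freedom of the two-way relay MIMO interference channel," e-print, 2013. See the accounts in [7] and [19].

[6] Y. Tian and A. Yener, "Degrees of freedom for the MIMO multi-way relay channel," arXiv:1308.1389, 2013.

[7] R. Wang and X. Yuan, "An overview on multiway relay communications: Fundamental issues, recent advances, and new challenges," arXiv:2010.04407, 2020.

[8] A. Schofield, "General representations of quivers," *Proc. London Math. Soc.*, vol. 65, pp. 46–64, 1992.

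[9] J. Bennett, A. Carbery, M. Christ, and T. Tao, "The Brascamp–Lieb inequalities: Finiteness, structure and extremals," *Geom. Funct. Anal.*, vol. 17, 2008.

[10] D. Maldague, "Regularized Brascamp–Lieb inequalities and an application," arXiv:1904.06450, 2019.

[11] E. Carlen and D. Cordero-Erausquin, "Subadditivity of the entropy and its relation to Brascamp–Lieb type inequalities," *Geom. Funct. Anal.*, vol. 19, 2009.

[12] C. Chindris and H. Derksen, "The capacity of quiver representations and Brascamp–Lieb constants," arXiv:1905.04783, 2019.

[13] V. R. Cadambe and S. A. Jafar, "Interference alignment and degrees of freedom of the $K$-user interference channel," *IEEE Trans. Inf. Theory*, vol. 54, 2008.

[14] A. S. Motahari, S. Oveis-Gharan, M. A. Maddah-Ali, and A. K. Khandani, "Real interference alignment: Exploiting the potential of single antenna systems," *IEEE Trans. Inf. Theory*, vol. 60, 2014.

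[15] M. Zamanighomi and Z. Wang, "Multiple-antenna interference network with receive antenna joint processing and real interference alignment," arXiv:1304.4567, 2013.

[16] U. Niesen and P. Whiting, "The degrees of freedom of compute-and-forward," arXiv:1101.2182, 2011.

[17] B. M. Hochwald, C. B. Peel, and A. L. Swindlehurst, "A vector-perturbation technique for near-capacity multiantenna multiuser communication, Part II," *IEEE Trans. Commun.*, vol. 53, 2005.

[18] H. Sun, "Capacity of generic symmetric distributed linear computation: The geometry of relations," arXiv:2611.09636, 2026.

[19] C. Wang, "Beyond one-way communication: Degrees of freedom of multi-way relay MIMO interference networks," arXiv:1401.5582, 2014.

[20] J. Oxley, *Matroid Theory*, 2nd ed., Oxford University Press, 2011, Section 11.2.

[21] M. Aka, E. Breuillard, L. Rosenzweig, and N. de Saxcé, "Diophantine approximation on matrices and Lie groups," *Geom. Funct. Anal.*, vol. 28, 2018; arXiv:1603.03800.

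[22] W. Banaszczyk, "New bounds in some transference theorems in the geometry of numbers," *Math. Ann.*, vol. 296, pp. 625–635, 1993.

[23] P. Gabriel, "Unzerlegbare Darstellungen I," *Manuscripta Math.*, vol. 6, pp. 71–103, 1972.
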